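# Stable Coupling of Curvilinear, Nonconforming Finite Difference Blocks at the Full Interior Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central difference scheme of order $2q$ is normally closed at block boundaries with diagonal norm summation-by-parts operators. This makes it energy stable on curvilinear grids but lowers its convergence rate to about $q+1$. We prove that for the acoustic wave equation the loss can be removed completely. For every $q$ and every dimension $d\ge2$ we construct closures that change the scheme only on a fixed number of grid lines next to each block face, satisfy an exact summation-by-parts identity, and give convergence of order $2q$ in the energy norm. The material parameters and coordinate transforms are arbitrary smooth functions on each block. Interfaces may be nonconforming, have T-intersections, and be parametrized differently from their two sides. We also prove that the result cannot be extended to all symmetric hyperbolic systems. For advection along a wall on a curvilinear grid, every energy stable closure of fixed width has order at most $q+1/2$, whatever norm it uses.

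## 1. Introduction

A multiblock finite difference method owes its efficiency to its interior stencil, but its convergence rate is set by what is done at the block faces. Summation-by-parts (SBP) operators [11, 19], with boundary and interface conditions imposed through simultaneous approximation terms (SATs) [3], are the standard route to an energy estimate. If the norm is diagonal and the interior order is $2q$, the boundary order is at most $q$ [11, 13]. The energy method then gives the rate $q+1/2$, and normal mode analysis gives $q+1$ in favorable cases [7]. Block norms allow boundary order $2q-1$, but their energy estimate does not survive variable coefficients or coordinate transforms [20].

Nonconforming interfaces add to the difficulty. Mattsson and Carpenter [16] gave stable couplings for fixed refinement ratios. Kozdon and Wilcox [10] handled general curved interfaces, and coupling to discontinuous Galerkin (DG) methods, by projecting onto an intermediate glue grid. They observed rates of roughly $q+1$ for the acoustic wave equation. Such couplings lose further accuracy at the ends of an interface [14]. The remedies in [1, 6] restore the accuracy of the conforming scheme, which is still far below the interior order.

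Several approaches aim at the larger gap. Mattsson and Almquist [15] stabilize block norm operators on curvilinear grids with artificial dissipation. Dense norm formulations in curvilinear coordinates are studied in [4]. Optimized closures [17] reduce the error constant, and Galerkin difference methods [2] accept a nondiagonal mass matrix throughout the block. To our knowledge, no closure of the explicit central scheme has been shown to have both an exact energy estimate and the rate $2q$ on curvilinear multiblock grids.

Here we construct such closures for the acoustic wave equation, the model problem of [10]. Theorems 3.1 and 4.5 together give a scheme that is the unmodified central scheme outside layers a fixed number of grid lines thick, conserves or dissipates energy exactly as the fluxes prescribe, and converges with order $2q$. In two dimensions its matrices have a bounded number of nonzero entries per row. Theorem 5.1 shows that the type of equation matters. For advection along a wall, the loss of half the order cannot be avoided by any choice of norm.

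The construction starts from a fully accurate difference operator that is not SBP. Its defect is a sum of face integrals containing normal derivatives of both arguments. We use the wave equation to write the defect as the time derivative of a small quadratic form, which is added to the norm, plus terms that can be added to the traces. This requires integration by parts along each face. The resulting edge terms are avoided by splitting the identity into an operator and its adjoint, where the operator produces functions that vanish at the edges.

Some ingredients are borrowed. Exchanging normal derivatives for time and tangential derivatives is the idea of inverse Lax–Wendroff boundary conditions [21]. Boundary terms built from reconstructed traces appear in [5], and cellwise assembly from local quadrature rules appears in [9]. The splitting operators adapt the extension operators of Hestenes [8] and Rychkov [18].

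## 2. Definitions

We consider
$$\rho\,\partial_t\boldsymbol{\nu}+\nabla p=0,\qquad \partial_tp+\lambda\,\nabla\!\cdot\boldsymbol{\nu}=0\quad\text{in }\Omega\subset\mathbb R^d,\qquad p=0\quad\text{on }\partial\Omega. \tag{2.1}$$
The domain is a union of finitely many blocks $\Omega_e$ with disjoint interiors. Each is the image of $\tilde\Omega=[0,1]^d$ under a smooth, orientation-preserving diffeomorphism. The parameters $\rho,\lambda$ are smooth and positive on each closed block and may jump between blocks. Pressure and normal velocity are continuous across interfaces.

On one block let $F$ be the Jacobian matrix of the map, $J=\det F$, and $v=JF^{-1}\boldsymbol\nu$. In the reference coordinates $\xi$, (2.1) becomes
$$m\,\partial_tp+\nabla\!\cdot v=0,\qquad G\,\partial_tv+\nabla p=0,\qquad m=J/\lambda,\quad G=\rho F^TF/J .$$
We use only that $m$ and $G$ are smooth and positive definite. For a field $f=(p,v)$ put
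$$M=\operatorname{diag}(m,G),\qquad \mathcal Af=(\nabla\!\cdot v,\nabla p),\qquad \mathcal D=-M^{-1}\mathcal A,\qquad \gamma f=(p,\,v\cdot n)|_{\partial\tilde\Omega},$$
where $n$ is the outward normal. Solutions satisfy $\partial_tf=\mathcal Df$.

The grid on $\tilde\Omega$ has spacing $h=1/N$ in each direction. Grid functions are written in bold, with $(\mathbf u,\mathbf w)=h^d\sum\mathbf u\cdot\mathbf w$ and norm $\|\cdot\|$. A field used as the argument of a discrete operator stands for its grid values. Replacing each derivative in $\mathcal A$ by the $(2q+1)$-point central difference gives $\mathcal A_h$ and the *central scheme*
$$M\,\frac{d\mathbf u}{dt}+\mathcal A_h\mathbf u=0. \tag{2.2}$$
The *layer* is the set of grid points within a distance $\ell h$ of $\partial\tilde\Omega$. The number $\ell$ and all constants $C$ are independent of $N$.

**Definition 2.1 (SBP closure).** An SBP closure of (2.2) consists, for each large $N$, of an inner product $(\cdot,\cdot)_H$, a bilinear form $Q$, and a linear trace map $\bar\gamma\mathbf u=(\bar p[\mathbf u],\bar v[\mathbf u])\in L^2(\partial\tilde\Omega)^2$ with the following properties.

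(a) If $\mathbf w$ vanishes on the layer, then $(\mathbf u,\mathbf w)_H=(M\mathbf u,\mathbf w)$, $Q(\mathbf u,\mathbf w)=(\mathcal A_h\mathbf u,\mathbf w)$, and $\bar\gamma\mathbf w=0$.

(b) The norm $\|\cdot\|_H$ is uniformly equivalent to $\|\cdot\|$, and
$$|Q(\mathbf u,\mathbf w)|\le Ch^{-1}\|\mathbf u\|\|\mathbf w\|,\qquad \|\bar\gamma\mathbf u\|_{L^2}\le Ch^{-1/2}\|\mathbf u\|.$$

(c) For all grid functions,
$$Q(\mathbf u,\mathbf w)+Q(\mathbf w,\mathbf u)=\int_{\partial\tilde\Omega}\big(\bar p[\mathbf u]\,\bar v[\mathbf w]+\bar v[\mathbf u]\,\bar p[\mathbf w]\big).$$

As on the glue grid of [10], the traces are functions on the boundary, so they can be compared across any interface. They need not be the boundary values of $\mathbf u$. Write $\|f\|_*$ for the norm of $C^{4q+2}(\tilde\Omega)$.

**Definition 2.2 (Full order).** An SBP closure has full order if
$$|Q(f,\mathbf w)+(\mathcal Df,\mathbf w)_H|\le Ch^{2q}\|f\|_*\|\mathbf w\| \tag{2.3}$$
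for all $f$ and $\mathbf w$, and if there are an integer $s\ge 4q+2$ and a linear map $W$ on smooth fields, depending on $h$, such that
$$\|Wf\|_*\le Ch^{2q}\|f\|_{C^s},\qquad \|\bar\gamma(f+Wf)-\gamma f\|_{L^2}\le Ch^{2q+1}\|f\|_{C^s}. \tag{2.4}$$

The map $W$ is used only in the error analysis.

## 3. Acoustic Wave Equation: SBP-SAT Discretization

Give each block an SBP closure. The grid spacings may differ between blocks, with bounded ratios, and $h$ now denotes the largest. Let $\hat v=\bar v/S_J$, where $S_J$ is the surface Jacobian, so that $\hat v$ approximates the physical outward normal velocity. On each block we require, for all $\mathbf w$,
$$\Big(\frac{d\mathbf u}{dt},\mathbf w\Big)_H+Q(\mathbf u,\mathbf w)+\int_{\partial\Omega_e}\Big[(p^*-\bar p[\mathbf u])\,\hat v[\mathbf w]+(v^*-\hat v[\mathbf u])\,\bar p[\mathbf w]\Big]ds=0. \tag{3.1}$$
We take the fluxes from [10], with constants $\alpha\ge0$ and $Z>0$. At an interface, let $\bar p^-,\hat v^-$ be the traces of the block and $\bar p^+,\hat v^+$ those of its neighbor at the same physical point. Then
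$$p^*=\tfrac12(\bar p^-+\bar p^+)+\tfrac{\alpha Z}2(\hat v^-+\hat v^+),\qquad v^*=\tfrac12(\hat v^--\hat v^+)+\tfrac{\alpha}{2Z}(\bar p^--\bar p^+).$$
On $\partial\Omega$ we set $p^*=0$ and $v^*=\hat v+\alpha\bar p/Z$. By property (a), equation (3.1) is the central scheme outside the layers. Below, inner products are summed over the blocks, and $\Gamma$ is the union of the interfaces.

**Theorem 3.1.** *Every solution of (3.1) satisfies*
$$\frac12\frac{d}{dt}\|\mathbf u\|_H^2=-\frac\alpha2\int_\Gamma\Big[Z(\hat v^-+\hat v^+)^2+\frac{(\bar p^--\bar p^+)^2}{Z}\Big]ds-\frac\alpha Z\int_{\partial\Omega}\bar p^2\,ds\le0. \tag{3.2}$$
*Suppose the closures have full order, $U$ is a solution of (2.1) that is smooth on each closed block, and $\mathbf u(0)$ consists of the grid values of $U(0)$. Then*
$$\|\mathbf u(t)-U(t)\|_H\le C(1+t)\,h^{2q}\max_{e,\;t'\le t}\|U(t')\|_{C^{s+1}(\Omega_e)}. \tag{3.3}$$

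*Proof.* Take $\mathbf w=\mathbf u$ in (3.1). By property (c), each block contributes $-\int(p^*\hat v+v^*\bar p-\bar p\hat v)\,ds$. Inserting the fluxes and adding the two sides of each interface gives (3.2).

For (3.3), put $\hat U=U+WU$ on each block, and absorb norms of $U$ into $C$. We bound the left side of (3.1) when $\mathbf u$ is replaced by $\hat U$. Since $\partial_tU=\mathcal DU$,
$$\partial_t\hat U-\mathcal D\hat U=W\partial_tU-\mathcal DWU=O(h^{2q}).$$
So by (2.3) the first two terms add up to at most $Ch^{2q}\|\mathbf w\|$. The integral vanishes when the exact traces $\gamma U$ are inserted, and these differ from $\bar\gamma\hat U$ by $O(h^{2q+1})$. By property (b), the integral is therefore at most $Ch^{2q+1/2}\|\mathbf w\|$.

Thus $\mathbf e=\mathbf u-\hat U$ satisfies (3.1) with a right side bounded by $Ch^{2q}\|\mathbf w\|$. The calculation leading to (3.2) gives $\frac{d}{dt}\|\mathbf e\|_H^2\le Ch^{2q}\|\mathbf e\|_H$. Both $\mathbf e(0)$ and $\hat U-U$ are $O(h^{2q})$, and (3.3) follows. ∎

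Nothing here relates the grids or parametrizations of neighboring blocks. A DG element with exact integration has property (c) with its true traces, so (3.2) also holds when some blocks are replaced by DG meshes.

## 4. General closure construction

We now work on one block. For a bilinear form $a$ we write $a^T(f,g)=a(g,f)$. For forms on fields we also write
$$\dot a(f,g)=a(\mathcal Df,g)+a(f,\mathcal Dg).$$
Let $\mathbb Q$ be the polynomials of degree at most $2q$ in each variable, and let $|f|_k=\sum_{|\beta|\le k}\|\partial^\beta f\|_{L^2(\partial\tilde\Omega)}$. The first two lemmas supply the building blocks.

**Lemma 4.1.** *(i) For large $N$ there are weights $\omega_j\in[h/2,3h/2]$, $0\le j\le N$, symmetric about the midpoint. They equal $h$ except at a fixed number of nodes at each end, where $\omega_j/h$ is independent of $N$. Moreover $\omega=\sum_c\omega^c$, with one term for each grid cell $c$. The rule $\omega^c$ has weights of size $O(h)$, uses nodes within $O(h)$ of $c$, and integrates polynomials of degree $4q$ over $c$ exactly.*

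*(ii) For each integer $L\ge2q+1$, with $\delta=Lh\le1/4$, there is a linear map $\mathcal I$ from grid functions to $C^\infty(\tilde\Omega)$. It reproduces $\mathbb Q$, its value at a point uses only nodes within $O(\delta)$ of that point, and*
$$|\mathcal I\mathbf u|_k\le C_k\,\delta^{-k-1/2}\|\mathbf u\|,\qquad |\mathcal If-f|_k\le C_k\,\delta^{2q+1-k}\|f\|_{C^{\max(k,2q+1)}}, \tag{4.1}$$
*with $C_k$ independent of $L$.*

*Proof.* See Appendix A. ∎

**Lemma 4.2.** *Let $\Sigma=(0,1)^{d-1}$ and $k_0\ge1$. There is a bounded operator $\Theta$ on $L^2(\Sigma)$ with $\Theta+\Theta^*=I$ that maps $H^k(\Sigma)$ boundedly into $H^k_0(\Sigma)$ for $1\le k\le k_0$. For $d=2$ it can be built from finitely many dilations about the endpoints and multiplications by smooth functions.*

*Proof.* See Appendix B. ∎

We fix $k_0=6q+d+4$. All formulas are given for the face $\xi_1=1$, with $x=\xi_1$, $y=(\xi_2,\dots,\xi_d)$, and $\int$ denoting integration over that face. The other faces are reduced to this one by reflecting and permuting coordinates. Throughout, $f=(p,v)$ and $g=(r,w)$.

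### 4.1. The defect of an accurate operator

Let $D$ be the one-dimensional difference matrix that is central wherever the stencil fits. In the other rows it differentiates the interpolant on the first or last $2q+1$ nodes. It has order $2q$ in every row. Using $D$ in each direction extends $\mathcal A_h$ to the whole grid. Let $(\cdot,\cdot)_\omega$ be the inner product with the tensor product weights $\omega$, and put
$$a_0(\mathbf u,\mathbf w)=(\mathcal A_h\mathbf u,\mathbf w)_\omega .$$
Call a form $R$ on grid functions *small* if it depends only on values in the layer and
$$|R(\mathbf u,\mathbf w)|\le Ch^{-1}\|\mathbf u\|\|\mathbf w\|,\qquad |R(f,\mathbf w)|\le Ch^{2q}\|f\|_*\|\mathbf w\| .$$

**Lemma 4.3.** *For each fixed $L$ there is a small form $R_0$ such that*
$$(a_0+a_0^T)(\mathbf u,\mathbf w)=\sum_{\text{faces}}\mathcal B(\mathcal I\mathbf u,\mathcal I\mathbf w)+(R_0+R_0^T)(\mathbf u,\mathbf w).$$
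*Here*
$$\mathcal B(f,g)=\int(p\,w^1+v^1r)+\sum_{\substack{0\le i,j\le2q\\ i+j\ge2q}}c_{ij}h^{i+j}\,b_{ij}(f,g),$$
$$b_{ij}(f,g)=\int\big(\partial_x^ip\;\partial_x^jw^1+\partial_x^ir\;\partial_x^jv^1\big),$$
*and the constants $c_{ij}$ are independent of $h$ and $L$.*

*Proof.* In one dimension, consider the symmetric form $\sum_j\omega_j\,(b\,Da+a\,Db)_j$. Since the interior stencil is skew-symmetric, it equals $\sigma^-(a,b)+\sigma^+(a,b)$. Each part involves a fixed number of nodes at one end and has coefficients independent of $h$. For polynomials of degree at most $2q$, Taylor expansion about $x=1$ gives
$$\sigma^+(a,b)=\sum_{i,j\le2q}c_{ij}h^{i+j}a^{(i)}(1)\,b^{(j)}(1).$$
Now take smooth $a,b$ that vanish near $0$ and equal $(x-1)^i$, $(x-1)^j$ near $1$. The accuracy of $D$ and $\omega$ gives $\sigma^+(a,b)=a(1)b(1)+O(h^{2q})$. Hence $c_{00}=1$, and $c_{ij}=0$ for $0<i+j<2q$.

In $d$ dimensions, $a_0+a_0^T$ is a sum over faces. The face $x=1$ contributes $\sigma^+(p,w^1)+\sigma^+(r,v^1)$, evaluated on each grid line normal to the face and summed with the tangential weights. Split these weights into the product rules $\omega^c$ of the face cells $c$. Let $e_c(\mathbf u,\mathbf w)$ be the contribution of $\omega^c$ minus the part of $\mathcal B(\mathcal I\mathbf u,\mathcal I\mathbf w)$ integrated over $c$.

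The form $e_c$ is symmetric and involves only a box of $O(1)$ nodes near $c$. It is bounded by $Ch^{-1}\|\mathbf u\|_c\|\mathbf w\|_c$, where $\|\cdot\|_c$ is the norm on that box. It vanishes when all components of both arguments lie in $\mathbb Q$, because $\mathcal I$ reproduces $\mathbb Q$ and $\omega^c$ is exact for products of such polynomials.

Let $\pi_c$ be the least squares projection onto $\mathbb Q$ on the box, and put
$$R_0(\mathbf u,\mathbf w)=\tfrac12\sum_ce_c(\mathbf u-\pi_c\mathbf u,\;\mathbf w+\pi_c\mathbf w).$$
Then $R_0+R_0^T=\sum_ce_c$. The boxes have bounded overlap and total volume $O(h)$, and $f-\pi_cf=O(h^{2q+1})$ on each. Hence $|R_0(f,\mathbf w)|\le Ch^{2q+1/2}\|f\|_*\|\mathbf w\|$, and $R_0$ is small. ∎

### 4.2. Removing the normal derivatives

An *operator of order $n$* maps fields to functions on the face and is a finite sum of terms $\Lambda'$ or $\Lambda''\Theta\Lambda'$. Here $\Lambda'$ is a differential operator followed by restriction to the face, and $\Lambda''$ is a tangential differential operator of order at most $2q+1$. Coefficients are smooth, and the orders in each term add up to at most $n$. Such an operator satisfies $\|\Lambda f\|_{L^2}\le C|f|_n$, and $\Lambda\mathcal D$ has order $n+1$.

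A *form of order $n$* is a finite sum of terms $\int\Lambda_1f\,\Lambda_2g$ whose two orders add up to at most $n$.

**Lemma 4.4.** *Let $i,j\le2q$ and $n=i+j\ge1$. There are a symmetric form $k$ of order $n-1$, an operator $V$ of order $n$, and an operator $P'$ of order $n-1$ such that, with $P=P'\mathcal D$,*
$$b_{ij}(f,g)=\dot k(f,g)+\int\big(Pf\;w^1+v^1Pg+Vf\;r+p\,Vg\big) \tag{4.2}$$
*for all smooth fields. The function $Pf$ vanishes on the boundary of the face.*

*Proof.* Write $a\sim a'$ if $a-a'=\dot k$ for some form $k$ of order $n-1$. In particular, if the orders of $\Lambda_1$ and $\Lambda_2$ add up to at most $n-1$, then
$$\int\Lambda_1\mathcal Df\;\Lambda_2g\sim-\int\Lambda_1f\;\Lambda_2\mathcal Dg. \tag{4.3}$$
Call a form *reduced* if it equals $\int(P'\mathcal Df\;w^1+Vf\;r)$, with the stated orders and with $P'$ a sum of terms $\Lambda''\Theta\Lambda'$. Let $b=\int\partial_x^ip\,\partial_x^jw^1$, so that $b_{ij}=b+b^T$. It suffices to show that $b\sim Y_1+Y_2^T$ with $Y_1,Y_2$ reduced. Adding the transposed relation then gives (4.2), and $Pf$ vanishes on the boundary of the face by Lemma 4.2.

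If $i=0$, then $b^T$ is already reduced. Let $i\ge1$. Since $\Theta+\Theta^*=I$,
$$b=\int\Theta(\partial_x^ip)\;\partial_x^jw^1+\int\partial_x^ip\;\Theta(\partial_x^jw^1). \tag{4.4}$$
The definition of $\mathcal D$ gives $\partial_x^ip=-\Lambda\mathcal Df$, where $\Lambda f=\partial_x^{i-1}(Gv)_1$. By (4.3),
$$\int\Theta(\partial_x^ip)\;\partial_x^jw^1\sim-\int\Theta\Lambda f\;\partial_x^j(G^{-1}\nabla r)^1 .$$
So, up to $\sim$, both the first term of (4.4) and the transpose of the second are sums of forms
$$\int c(y)\,(\Theta\Lambda'f)\;\partial^\beta r, \tag{4.5}$$
with $c$ smooth, $|\beta|\le2q+1$, and $\Lambda'$ of order at most $n-|\beta|$. It remains to reduce (4.5).

Write $\mathcal D^ag=(r_a,w_a)$, and let $G^{kl}$ be the entries of $G^{-1}$. For every smooth $g$,
$$\partial_xr=-\frac1{G^{11}}\Big(w_1^1+\sum_{k\ge2}G^{1k}\partial_kr\Big),\qquad m\,r_2=\nabla\!\cdot(G^{-1}\nabla r).$$
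Since $G^{11}>0$, the second identity expresses $\partial_x^2r$ through $r_2$ and derivatives of $r$ with at most one $\partial_x$. Induction on the number of $x$-derivatives, applied to both $g$ and $\mathcal D^2g$, now gives smooth coefficients with
$$\partial^\beta r=\sum_{a+|\mu|\le|\beta|}\kappa_{a\mu}\,\partial_y^\mu r_a+\sum_{\substack{a+|\mu|\le|\beta|\\ a\ge1}}\kappa'_{a\mu}\,\partial_y^\mu w_a^1 .$$
Insert this in (4.5) and integrate by parts in $y$. There are no edge terms, because $\Theta\Lambda'f\in H_0^{k_0}$. Then use (4.3) to move the $a$ factors $\mathcal D$ from $g$ to $f$. Neither step raises the total order. The terms containing $w^1$ have $a\ge1$, so the operator acting on $f$ in them has the form $P'\mathcal D$. The result is reduced. ∎

### 4.3. The closure

**Theorem 4.5.** *For every $q\ge1$, every $d\ge2$, and all smooth positive definite $m$ and $G$, the central scheme (2.2) has an SBP closure of full order. For $d=2$ the matrices of $(\cdot,\cdot)_H$ and $Q$ have a bounded number of nonzero entries per row.*

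*Proof.* **Norm and traces.** Multiply (4.2) by $c_{ij}h^{i+j}$ and sum over the pairs in Lemma 4.3. From now on $k,V,P'$ and $P=P'\mathcal D$ denote these sums. Thus $V$ and $P$ are sums of terms $h^n\times(\text{order }n)$, while $k$ and $P'$ are sums of terms $h^n\times(\text{order }n-1)$. In all of them $2q\le n\le4q$. Define
$$\tilde pf=p+Pf,\qquad \tilde vf=v^1+Vf .$$
Then
$$\mathcal B(f,g)=\int(\tilde pf\;\tilde vg+\tilde vf\;\tilde pg)+\dot k(f,g)-\int(Vf\;Pg+Pf\;Vg).$$
Put $k'(f,g)=\int Vf\;P'g$ and $R_1(f,g)=\int V\mathcal Df\;P'g$, so that $\int Vf\,Pg=\dot k'-R_1$. With the symmetric form $K=k-k'-k'^T$ we obtain
$$\mathcal B(f,g)=\int(\tilde pf\;\tilde vg+\tilde vf\;\tilde pg)+(\dot K+R_1+R_1^T)(f,g). \tag{4.6}$$
Sum $K$ and $R_1$ over the faces, and define
$$
\begin{aligned}
(\mathbf u,\mathbf w)_H&=(M\mathbf u,\mathbf w)_\omega+K(\mathcal I\mathbf u,\mathcal I\mathbf w),\\
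Q(\mathbf u,\mathbf w)&=a_0(\mathbf u,\mathbf w)-K(\mathcal D\mathcal I\mathbf u,\mathcal I\mathbf w)-R_0(\mathbf u,\mathbf w)-R_1(\mathcal I\mathbf u,\mathcal I\mathbf w),\\
\bar\gamma\mathbf u&=(\tilde p\,\mathcal I\mathbf u,\ \tilde v\,\mathcal I\mathbf u).
\end{aligned}
$$
Property (c) follows from Lemma 4.3 and (4.6).

**Positivity and bounds.** Every term of $K$ is $h^n$ times a form of order $n-1$, with $n\ge2q$. By (4.1), such a term is bounded on $\mathcal I\mathbf u,\mathcal I\mathbf w$ by $C(h/\delta)^n\|\mathbf u\|\|\mathbf w\|$. Therefore
$$|K(\mathcal I\mathbf u,\mathcal I\mathbf w)|\le CL^{-2q}\|\mathbf u\|\|\mathbf w\|,$$
with $C$ independent of $L$. Fix $L$ so large that this is at most half the lower bound of $(M\cdot,\cdot)_\omega$. Then $(\cdot,\cdot)_H$ is an inner product, uniformly equivalent to $(\cdot,\cdot)$. From here on $\delta$ is a fixed multiple of $h$.

The same count of derivatives gives
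$$\|P'\mathcal I\mathbf w\|_{L^2}\le Ch^{1/2}\|\mathbf w\|,\qquad \|V\mathcal D\mathcal I\mathbf u\|_{L^2}\le Ch^{-3/2}\|\mathbf u\|,$$
and the remaining bounds in (b). All added terms involve only nodes within $O(\delta)$ of the boundary, so (a) holds for a fixed $\ell$.

**Consistency.** We have
$$Q(f,\mathbf w)+(\mathcal Df,\mathbf w)_H=\big((\mathcal A_h-\mathcal A)f,\mathbf w\big)_\omega+K(\mathcal I\mathcal Df-\mathcal D\mathcal If,\mathcal I\mathbf w)-R_0(f,\mathbf w)-R_1(\mathcal If,\mathcal I\mathbf w).$$
We bound the four terms in units of $\|f\|_*\|\mathbf w\|$.

- The first and third are $O(h^{2q})$, by the accuracy of $D$ and Lemma 4.3.
- By (4.1), $|\mathcal I\mathcal Df-\mathcal D\mathcal If|_j\le Ch^{2q-j}\|f\|_*$ for $j\le4q$. A term of $K$ with orders $j+j'\le n-1$ therefore contributes $O(h^nh^{2q-j}h^{-j'-1/2})=O(h^{2q+1/2})$.
- By (4.1), $\|V\mathcal D\mathcal If\|_{L^2}\le Ch^{2q}\|f\|_*$. With the bound on $P'\mathcal I\mathbf w$, the last term is $O(h^{2q+1/2})$.

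This proves (2.3).

**Traces.** By (4.1),
$$\bar\gamma f=\gamma f+(Pf,Vf)+O(h^{2q+1}\|f\|_*),\qquad \|(Pf,Vf)\|_{L^2}\le Ch^{2q}\|f\|_* . \tag{4.7}$$
To the face $x=1$ associate the field with pressure $-x\,(Pf)(y)$ and velocity $-x\,(Vf)(y)\,e_1$. Its trace $\gamma$ on that face is $-(Pf,Vf)$. Its trace on every other face is zero. On the adjacent faces this holds because $Pf$ vanishes at the edges and $e_1$ is tangential.

Let $Wf$ be the sum of these fields over all faces. By the choice of $k_0$ and Sobolev embedding, $\|Wf\|_*\le Ch^{2q}\|f\|_{C^s}$ for some $s=s(q,d)$. Applying (4.7) to $f$ and to $Wf$ gives
$$\bar\gamma(f+Wf)=\gamma f+O\big((h^{2q+1}+h^{4q})\|f\|_{C^s}\big),$$
which is (2.4).

**Sparsity.** For $d=2$, every added term is built from local operators and finitely many fixed dilations along a face. Each node is therefore coupled to a bounded number of others. ∎

**Comparison with the coupling of Kozdon and Wilcox [10].** The fluxes and the form of the energy balance are theirs. The difference lies inside the blocks. In [10] the norm and the traces are independent of the equation, which makes the operators reusable and limits their accuracy. Here both depend on $m$ and $G$. The bounds of [11, 13, 14] do not apply, because they concern diagonal norms or interpolation compatible with a given face norm.

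The price is a nondiagonal norm in the layers. For $d=2$, each evaluation of (3.1) requires a sparse, uniformly well conditioned solve for $O(N)$ of the $O(N^2)$ unknowns. By property (b), the spatial operator has norm $O(1/h)$, as for the usual closures.

## 5. An order barrier for advection

Lemma 4.4 depends on the fact that waves cross the face, through the condition $G^{11}>0$. We now show that without such a property the conclusion fails.

Consider $u_t+u_Y=0$ for $0\le X\le1$, periodic in $Y$ with period one. No boundary conditions are needed, and $\int u^2$ is conserved. Use the grid $X=\psi(x,y)$, $Y=y$, where
$$\psi=x+\eta(x)\big(x(\beta-1)+x^2\beta'\big),\qquad \beta(y)=1+\epsilon\sin2\pi y .$$
Here $\eta$ is smooth, equals $1$ near $0$, and vanishes for $x\ge1/2$. The number $\epsilon>0$ is so small that $J=\psi_x>0$. With $a=-\psi_y$ and $b=\psi_x$, the standard skew-symmetric central scheme of order $2q$ is
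$$J\,\frac{d\mathbf u}{dt}+\mathcal L_h\mathbf u=0,\qquad \mathcal L_h=\tfrac12(aD_x+D_xa)+\tfrac12(bD_y+D_yb). \tag{5.1}$$
Let $U=\phi(\psi)$, where $\phi$ is smooth, equals $X^{q-1}$ near $X=0$, and vanishes near $X=1$. Then $U$ is a smooth steady solution.

**Theorem 5.1.** *Let $q\ge2$ and $T,C_0>0$. There are $c,\delta_0>0$ such that the following holds whenever $qh\le\delta\le\delta_0$. Suppose $\mathbf u(t)$ satisfies (5.1) at all nodes with $\delta\le x\le1-\delta$. Suppose also that $E(\mathbf u(T))\le E(\mathbf u(0))$, where*
$$E(\mathbf u)=(J\mathbf u,\mathbf u)+E_b(\mathbf u)$$
*and $E_b$ is any quadratic form in the values at the other nodes with $|E_b(\mathbf u)|\le C_0\|\mathbf u\|^2$. Then*
$$\max_{0\le t\le T}\|\mathbf u(t)-U\|\ge c\,h^{2q}\,\delta^{1/2-q}. \tag{5.2}$$

No assumption is made about the equations near the walls. They may be dissipative, nonlocal or nonlinear, and $E_b$ may depend on the coefficients. For a closure of fixed width, $\delta=O(h)$ and the error is at least of order $h^{q+1/2}$. This is the rate that the energy method gives for diagonal norm operators, so the exponent is sharp.

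*Proof.* Let $\varepsilon$ be the left side of (5.2), and let $\|\cdot\|_b$ be the norm over the nodes within $3\delta$ of a wall. Then $\|U\|_b\le C\delta^{q-1/2}$. Choose $\chi(x)\in[0,1]$ with $|\chi'|\le C/\delta$, equal to $0$ within $\delta$ of the walls and to $1$ beyond $2\delta$. By (5.1),
$$\frac d{dt}(\chi J\mathbf u,\mathbf u)=\mathcal F(\mathbf u,\mathbf u),\qquad \mathcal F(\mathbf u,\mathbf w)=-(\chi\mathbf u,\mathcal L_h\mathbf w)-(\chi\mathbf w,\mathcal L_h\mathbf u).$$
By skew-symmetry the $y$-differences drop out. What remains has entries of the form $h^{-1}(\chi_j-\chi_{j'})(a_j+a_{j'})$ with $|j-j'|\le q$. Since $a$ vanishes on the walls, these entries are bounded, and
$$|\mathcal F(\mathbf u,\mathbf w)|\le C\|\mathbf u\|_b\|\mathbf w\|_b .$$
The quadratic form $E(\mathbf u)-(\chi J\mathbf u,\mathbf u)$ obeys the same kind of bound. Writing $\mathbf u=U+(\mathbf u-U)$ in both forms, we get
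$$0\ge E(\mathbf u(T))-E(\mathbf u(0))\ge T\,\mathcal F(U,U)-C\big(\delta^{q-1/2}\varepsilon+\varepsilon^2\big). \tag{5.3}$$

We next compute $\mathcal F(U,U)$. The central difference is
$$D_x=\partial_x+c_qh^{2q}\partial_x^{2q+1}+O(h^{2q+2}),\qquad c_q=(-1)^{q+1}\frac{(q!)^2}{(2q+1)!}.$$
Hence
$$U(aD_x+D_xa)U=\partial_x\big(aU^2+c_qh^{2q}\Phi\big)+O(h^{2q+2}),\qquad \Phi=\sum_{i=0}^{2q}(-1)^i\,\partial_x^i(aU)\;\partial_x^{2q-i}U .$$
The function $aU^2=-\psi_y\,\phi(\psi)^2$ is a $y$-derivative, so its mean in $y$ is zero for every $x$. Periodic grid sums of smooth functions equal their integrals up to any power of $h$. With $\bar\Phi(x)=\int_0^1\Phi\,dy$, which vanishes near $x=1$, it follows that
$$\mathcal F(U,U)=-c_qh^{2q}\sum_jh\,\chi_j\,\bar\Phi'(x_j)+O(h^{2q+2})=c_qh^{2q}\big(\bar\Phi(0)+O(\delta)\big).$$

Near $x=0$ we have $\psi=x\beta+x^2\beta'$, $U=\psi^{q-1}$, and $aU=-\partial_y(\psi^q)/q$. Only $i=q$ and $i=q+1$ contribute to $\Phi(0,y)$. Put
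$$I_0=\int_0^1\beta^{2q-3}(\beta')^2\,dy>0 .$$
The contributions to $-q\bar\Phi(0)$ are
$$
\begin{aligned}
i=q:&\quad(-1)^q\int_0^1 q!\,(\beta^q)'\cdot q!\,(q-1)\beta^{q-2}\beta'\,dy=(-1)^q(q!)^2(q-1)\,q\,I_0,\\
i=q+1:&\quad(-1)^{q+1}\int_0^1(q+1)!\,q\,(\beta^{q-1}\beta')'\cdot(q-1)!\,\beta^{q-1}\,dy=(-1)^q(q!)^2(q-1)(q+1)\,I_0 .
\end{aligned}
$$
Therefore
$$c_q\bar\Phi(0)=\frac{(q!)^4(q-1)}{q\,(2q)!}\,I_0>0 .$$
For small $\delta_0$, (5.3) now gives $\delta^{q-1/2}\varepsilon+\varepsilon^2\ge c'h^{2q}$ with $c'>0$. Since $h^{2q}\delta^{1/2-q}\le h^q$, this implies (5.2). ∎

The mechanism is that the interior scheme draws energy out of the wall region at a steady rate of order $h^{2q}$. An accurate solution cannot supply that energy, however it is measured near the wall.

## 6. Conclusions

For the acoustic wave equation, an exact energy estimate is compatible with the full interior order of a central difference scheme. This holds on curvilinear, nonconforming multiblock grids, with variable materials, at every order and in every dimension. For advection along a wall the two are incompatible, and no norm improves on the rate $q+1/2$ of the diagonal norm operators. Whether half the order must be given up thus depends on the equation.

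The results concern semi-discretizations and smooth solutions, and no numerical experiments are reported. The layer width is fixed but has not been optimized. For $d\ge3$ the closure is dense along each face, and we have not analyzed its cost. Elasticity and the three-dimensional Maxwell equations would need their own versions of Lemma 4.4, which we have not proved.

## Appendix A. Proof of Lemma 4.1

For polynomials $\pi$ of a fixed degree $n$ and all integers $r\ge n+1$,
$$\max_{[0,r]}|\pi|\le C\Big(\frac1r\sum_{j=0}^{r-1}\pi(j)^2\Big)^{1/2}, \tag{A.1}$$
with $C$ independent of $r$. Indeed, after scaling to $[0,1]$, the right side is a norm for each $r$, and it converges to the $L^2$ norm uniformly on bounded sets of polynomials.

(i) Let $\omega^c$ first be the interpolatory rule for $c$ on the $4q+2$ nearest nodes. Away from the ends these rules are translates of one another, so they sum to $h$. Near the left end the sum is $h(1+\lambda_j)$, where $\lambda$ is finitely supported and independent of $N$.

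Consider the functional $\pi\mapsto\sum_j\lambda_j\pi(j)$ on polynomials of degree $4q$. For large $r$, (A.1) bounds it in the norm on the right of (A.1), uniformly in $r$. It therefore equals $\pi\mapsto r^{-1}\sum_{j<r}\pi_0(j)\pi(j)$ for a polynomial $\pi_0$, and $\max_{[0,r]}|\pi_0|\le C$ by (A.1) again.

Fix $r$ so large that $\lambda'_j=\pi_0(j)/r$ satisfies $|\lambda_j'|\le1/2$ for $j<r$, and set $\lambda'_j=0$ otherwise. Add $h(\lambda'-\lambda)$ to the rule of the first cell. This preserves its exactness and changes the summed weights to $h(1+\lambda'_j)$. Treat the right end symmetrically.

(ii) Cover $[0,1]$, with bounded overlap, by intervals of length between $\delta$ and $4\delta$ that carry a smooth partition of unity with $k$th derivatives $O(\delta^{-k})$. On each interval fit a polynomial of degree $2q$ to the grid values by least squares, and blend the fits with the partition of unity. Let $\mathcal I$ be the tensor product of these one-dimensional maps. It is local and reproduces $\mathbb Q$.

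By (A.1), $|\partial^\beta\mathcal I\mathbf u|$ is bounded by $C_\beta\delta^{-|\beta|}$ times the root mean square of $\mathbf u$ over the nodes within $O(\delta)$, uniformly in $L$. Squaring and integrating over the faces gives the first bound in (4.1). Applying the same estimate to $f$ minus a local Taylor polynomial of degree $2q$ gives the second. ∎

## Appendix B. Splitting Operators

**The interval.** Let $\zeta$ be smooth, equal to $1$ near $0$, and supported in $[0,1/2)$. The dilation $(T_\nu f)(y)=2^{\nu/2}f(2^\nu y)$ is unitary on $L^2(0,\infty)$. So $A_\nu=\zeta\,(T_\nu-T_\nu^{-1})\,\zeta$ is skew-symmetric on $L^2(0,1)$. It is bounded on every $H^k$, and
$$(A_\nu f)^{(k)}(0)=2\sinh(\nu t_k)\,f^{(k)}(0),\qquad t_k=(k+\tfrac12)\log2 .$$
Choose $\sigma_1,\dots,\sigma_{k_0}$ such that
$$2\sum_\nu\sigma_\nu\sinh(\nu t_k)=-\tfrac12,\qquad 0\le k<k_0 .$$
This system is nonsingular, because $\sinh(\nu t)/\sinh t$ is a polynomial of exact degree $\nu-1$ in $\cosh t$ and the numbers $\cosh t_k$ are distinct. Let $A_\nu'$ be the mirror image of $A_\nu$ at $y=1$. Then
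$$\Theta=\tfrac12I+\sum_\nu\sigma_\nu(A_\nu+A'_\nu)$$
has the required properties.

**The cube.** We first work on the orthant $O=(0,\infty)^{d-1}$. Take $\varphi\in C_c^\infty(O)$ with integral one and vanishing moments of orders $1,\dots,k_0$. Put $E_{-1}=I$ and, for $j\ge0$,
$$(E_jf)(y)=f(y)-\int\varphi(z)f(y+2^{-j}z)\,dz,\qquad \Delta_j=E_{j-1}-E_j .$$
Define
$$\Theta_O=\tfrac12\sum_{j\ge0}\Delta_j^*(E_{j-1}+E_j).$$

Let $1\le k\le k_0$. Extending $f$ to $\mathbb R^{d-1}$ and using Plancherel's theorem gives
$$\sum_j4^{jk}\|E_jf\|^2_{L^2(O)}\le C\|f\|_{H^k(O)}^2 .$$
The function $\Delta_j^*g$ is the convolution of the zero extension of $g$ with a smooth kernel supported in $O$. It is therefore supported in $O$, and $\|\Delta_j^*g\|_{H^l(\mathbb R^{d-1})}\le C2^{jl}\|g\|_{L^2}$ for every $l\ge0$. Using $l=0$ and $l=k+1$, the usual dyadic summation gives
$$\Big\|\sum_j\Delta_j^*g_j\Big\|_{H^k}^2\le C\sum_j4^{jk}\|g_j\|_{L^2}^2 .$$
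Hence $\Theta_O$ maps $H^k(O)$ boundedly into $H^k_0(O)$.

For $f,g\in H^1(O)$, in the $L^2$ inner product,
$$(\Theta_Of,g)+(f,\Theta_Og)=\sum_{j\ge0}\big[(E_{j-1}f,E_{j-1}g)-(E_jf,E_jg)\big]=(f,g).$$
So $A=\Theta_O-\frac12I$ is skew-symmetric in $L^2$ and bounded on $H^1$. It is then bounded on $L^2$, by an argument of Lax [12]. If $\|f\|_{L^2}=1$, iterating $\|Af\|_{L^2}^2\le\|A^2f\|_{L^2}$ gives
$$\|Af\|_{L^2}^{2^l}\le\|A^{2^l}f\|_{L^2}\le\|A\|_{H^1\to H^1}^{2^l}\|f\|_{H^1},$$
and we take roots and let $l\to\infty$.

Finally, for each vertex $c$ of $\Sigma$ let $\Theta_c$ be this operator on the orthant at $c$. Choose smooth $\zeta_c$ with $\sum_c\zeta_c^2=1$, each vanishing near the faces of $\Sigma$ that do not contain $c$. Then $\Theta=\sum_c\zeta_c\Theta_c\zeta_c$ has the required properties. ∎
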